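\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Obj}{\mathbf{Obj}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\title{Optimal Crowdsourcing Contests without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study optimal crowdsourcing contests when neither the contestants nor the rules need be symmetric. Contestants have independent private types and single-crossing costs. The principal values the best submission, or any weighted sum of the ranked submissions with nonincreasing weights. The existing theory for the best submission assumes identically distributed skills, linear costs and symmetric rules. We remove all three assumptions. For convex costs we compute a contest, with an exact equilibrium, that is within a factor $1-\eps$ of the best of all contests, in time $2^{\poly(1/\eps)}$ times a polynomial in the input size. For arbitrary single-crossing costs the same holds if the reward is raised by a factor $1+\eps$. The running time has the best possible form: even for linear costs and three-point distributions there is no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$. For linear costs we also show that some optimal contest is deterministic and winner-take-all, and maximizes virtual values that depend on the ranking the contest itself induces.
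\end{abstract}

\section{Introduction}

A principal who runs a crowdsourcing contest posts a reward, collects finished work from all who enter, and often keeps only the best entry. The entrants are rarely alike. Platforms record ratings and past wins, and the principal may use them, for instance to set different standards for veterans and newcomers. This paper asks (a) what the best contest looks like when the contestants may differ and any rule is permitted, and (b) whether that contest can be found efficiently.

Chawla, Hartline and Sivan~\cite{CHS} found the contest that maximizes the best submission under three restrictions: skills are i.i.d., costs are linear, and the rules are symmetric. The best submission then always comes from the most skilled contestant. Its expected quality is therefore linear in the allocation rule, and Myerson's theory applies. They also gave an example in which an asymmetric contest does better, although skills are i.i.d. Without symmetry, who makes the best submission depends on the contest. The objective becomes a \emph{convex} function of the allocation rule that is to be \emph{maximized}, so neither pointwise optimization nor convex programming applies.

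Our main result (Theorem~\ref{thm:main}) solves the unrestricted problem to any desired accuracy. It allows any number of contestants, each with her own type distribution and her own convex single-crossing cost. The objective may be the best submission, the sum of the best $k$ for any $k$, the total, or any mixture of these. In time $2^{\poly(1/\eps)}$ times a polynomial, the algorithm returns a contest and an exact equilibrium that achieve a $1-\eps$ fraction of the optimum over all contests and all equilibria. Convexity is used only in a final rescaling, and can be dropped if the principal spends $1+\eps$ instead of $1$.

Our second result (Theorem~\ref{thm:hard}) shows that one cannot do much better. With linear costs and skills that take three values, it is NP-hard to approximate the optimal best submission within a factor $1-n^{-c}$, where $n$ is the number of contestants and $c$ is a constant. The two results settle the approximability of the problem for convex costs.

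Our third result (Theorem~\ref{thm:vv}) gives the format of optimal contests for linear costs. Some optimal contest converts each submission into a score and gives the entire reward to the highest positive score. The scores are ironed virtual values, computed from each contestant's chance of being the best in that very contest. When skills are either zero or a known value, the optimum is an explicit index rule (Theorem~\ref{thm:index}). We also show that for uniform skills, the leading example of~\cite{CHS}, symmetric contests are strictly suboptimal for every $n\ge2$.

The algorithm rests on a description of equilibrium outcomes that is additive over contestants (Theorem~\ref{thm:sep}). Each contestant's distribution of submissions imposes a \emph{load} that can be computed without reference to anyone else. An outcome is achievable exactly when the loads sum to at most the fixed function $1-h+h\ln h$. Contest design thus becomes a packing problem.

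\paragraph{Related Work.}
The all-pay model of crowdsourcing is that of DiPalantino and Vojnovi\'c~\cite{DV}. Much of the design literature treats contestants who are identical ex ante. It includes the work of Moldovanu and Sela~\cite{MS01,MS06} on total and highest effort, Archak and Sundararajan~\cite{AS} on the best $k$ submissions, Zhang~\cite{Zha} on total effort with convex costs, and Liu et al.~\cite{LLLQY} on shortlisting. Golrezaei, Hajiaghayi and Shin~\cite{GHS} give a fully polynomial scheme for choosing rank-based prizes for identical contestants. Discrimination has been studied within particular formats, such as identity-dependent prizes~\cite{PW,LKDT} and biased lotteries~\cite{FW}. We know of no earlier approximation scheme or hardness result for the best submission over all contests.

Technically, the closest work is on reduced-form auctions. Cai, Daskalakis and Weinberg~\cite{CDW12} reduce Border's constraints for asymmetric bidders to a one-parameter family. Andreyanov, Krasikov and Suzdaltsev~\cite{AKS} express that family as a curve and show that extreme reduced forms come from score rules. Our load inequality is a Legendre transform of the constraints along their curve; what we need from it is additivity. They also solve auctions whose objective is a sum of nonlinear terms, one per bidder, under a regularity condition. The best submission is not such a sum, and we assume no regularity. The general reduction of~\cite{CDW13} maximizes concave objectives and does not apply.

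Guessing a few large components and treating the rest by linear programming is a familiar plan; Segev and Singla~\cite{SS} use it for probing and stopping problems. We combine it with color coding~\cite{AYZ,NSS} and with iterated rounding in the manner of Beck and Fiala~\cite{BF}. Encoding a hard problem in the second-order terms of an objective follows hardness proofs for pricing~\cite{CDPSY,XLH}. The proof of the index rule adapts Weber's argument for the Gittins index~\cite{Web}.

\section{Preliminaries}

\paragraph{Crowdsourcing.}
There are $n$ risk-neutral agents. Agent $i$ privately knows her \emph{quantile} $q_i$. Quantiles are independent and uniform on $(0,1]$, and small quantiles are strong. A submission of quality $b\ge0$ costs her
\[c_i(b,q_i)=\int_0^b m_i(\beta,q_i)\,d\beta .\]
The marginal cost $m_i(\beta,q)\in[0,\infty]$ is measurable, and is nondecreasing and left-continuous in $q$; this is the single-crossing condition. Costs are \emph{convex} if $m_i$ is also nondecreasing in $\beta$. They are \emph{linear} if $m_i(\beta,q)=1/v_i(q)$, where $v_i(q)\ge0$ is the agent's \emph{skill}. The linear case is the model of~\cite{CHS}, except that skill distributions may differ and may have atoms.

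A \emph{contest with budget $R$} is a measurable map from profiles of submissions to nonnegative rewards that sum to at most $R$. Agents submit simultaneously, and utility is reward minus cost. In a Bayes-Nash equilibrium (BNE), which may be mixed, almost every quantile of every agent best responds. As in~\cite{CHS}, the principal may select the equilibrium.

The principal has weights $1=\gamma_1\ge\dots\ge\gamma_n\ge0$. Her objective is $\Obj=\E[\sum_j\gamma_jb_{(j)}]$, where $b_{(j)}$ is the $j$th highest quality. The \emph{best-submission} objective has $\gamma_2=0$. Let $\OPT$ be the supremum of $\Obj$ over all contests with budget $1$ and all their equilibria.

Let $\Gamma(k)=\gamma_1+\dots+\gamma_k$, interpolated linearly and constant beyond $n$. This function is concave, nondecreasing and $1$-Lipschitz, with $\Gamma(0)=0$. If $N(\beta)$ counts the submissions of quality above $\beta$, then
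\begin{equation}\label{eq:obj}
\Obj=\int_0^\infty\E[\Gamma(N(\beta))]\,d\beta .
\end{equation}

\paragraph{Auction Theory.}
We use two standard results. A \emph{priority list} is an ordering of some of the (agent, type) pairs. It gives the whole budget to the first pair on the list that is realized.

\begin{theorem}[\cite{Bor91,Bor07,Mie}]\label{thm:border}
Let agents have independent types $t_i$, and let $X_i\ge0$ be measurable. Some rule for dividing a budget $R$ gives each agent $i$ interim reward $X_i(t_i)$ almost surely if and only if, for all measurable sets $S_1,\dots,S_n$,
\[\sum_i\E[X_i(t_i);\,t_i\in S_i]\le R\Big(1-\prod_i\Prob[t_i\notin S_i]\Big).\]
For finite type spaces the rule can be taken to be a lottery over priority lists. With rational data, the condition can be tested and the lottery found in polynomial time~\cite{AFHHM,CDW12}.
\end{theorem}

A nonincreasing, left-continuous interim rule can be written as $x_i(q)=\mu_i([q,1])$ for a measure $\mu_i$ on $(0,1]$.

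\begin{theorem}[Ironing~\cite{Mye,BR}]\label{thm:iron}
Let $J_i\ge0$ be upper semicontinuous on $[0,1]$ with $J_i(s)/s$ bounded and $J_i(0)=0$. Let $\bar\psi_i$ be the left derivative of its least concave majorant. Over nonincreasing interim rules achievable with budget $1$, the maximum of $\sum_i\int J_i\,d\mu_i$ is $\E[\max\{0,\bar\psi_1(q_1),\dots,\bar\psi_n(q_n)\}]$. It is attained by rewarding the highest positive $\bar\psi_i(q_i)$, with ties broken by index.
\end{theorem}

\paragraph{Boundedness Assumption.}
We assume throughout that some quality $\bar Q$ has $c_i(\bar Q,q)>1$ for all $i$ and $q$. With budget $1$, no agent submits $\bar Q$ or more.

\section{Implementable outcomes}

In this section we determine which distributions of submissions arise in equilibrium.

\begin{definition}
A \emph{plan} for agent $i$ is a nonincreasing, left-continuous function $b_i:(0,1]\to[0,\infty)$. Its \emph{tail} is $T_i(\beta)=\Prob[b_i(q_i)>\beta]$, and its \emph{required reward} is the nonincreasing function
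\[x_i(q)=\int_0^{b_i(q)}m_i(\beta,T_i(\beta))\,d\beta .\]
A profile of plans is \emph{$R$-feasible} if
\begin{equation}\label{eq:border}
\sum_i\int_0^{s_i}x_i(q)\,dq\le R\Big(1-\prod_i(1-s_i)\Big)\qquad\text{for all }s\in[0,1]^n .
\end{equation}
We say \emph{feasible} when $R=1$.
\end{definition}

Note that \eqref{eq:border} implies $x_i\le R$.

\begin{lemma}\label{lem:plans}
In any BNE of a contest with budget $R$, the submissions are distributed as in some $R$-feasible profile. Conversely, every $R$-feasible profile is a BNE of some contest with budget $R$.
\end{lemma}

\begin{proof}
Fix a BNE. Let $a_i(b)$ be agent $i$'s expected reward for submitting $b$, and let $b_i$ be the plan distributed like her submission. Among events of probability $T_i(\beta)$, the event $q_i\le T_i(\beta)$ minimizes the integral of $m_i(\beta,q_i)$. Integrating over $\beta$ shows that the plan costs no more in expectation than her equilibrium strategy. It earns the same expected reward, so it is a best response at almost every quantile. Call such quantiles good. Other agents' payoffs do not change when she adopts the plan.

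Take good quantiles $q=r_0<r_1<\dots<r_k$. Quantile $r_j$ prefers $b_i(r_j)$ to $b_i(r_{j+1})$, and $r_k$ prefers $b_i(r_k)$ to $0$. Summing these inequalities gives
\[a_i(b_i(q))\ge\int_0^{b_i(q)}m_i\big(\beta,\max\{r_j:b_i(r_j)>\beta\}\big)\,d\beta .\]
As the $r_j$ are refined to a dense subset of $[q,1]$, the maximum increases to $T_i(\beta)$. Left-continuity and monotone convergence give $a_i(b_i(q))\ge x_i(q)$. The interim rewards $a_i(b_i(\cdot))$ come from a division of $R$, so \eqref{eq:border} follows from Theorem~\ref{thm:border}.

For the converse, regard $b_i(q_i)$ as agent $i$'s type, and put $X_i(b)=\int_0^bm_i(\beta,T_i(\beta))\,d\beta$ on the range of $b_i$. A set of types of probability $s_i$ contributes at most $\int_0^{s_i}x_i$ to the condition of Theorem~\ref{thm:border}. Hence some contest gives interim reward $X_i$ to almost every type. Give nothing for any other submission. Quantile $q$ then gains at most
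\[\int_0^b\big(m_i(\beta,T_i(\beta))-m_i(\beta,q)\big)\,d\beta\]
from a submission $b$ in the range, with equality at $b=b_i(q)$ for almost every $q$. The integrand is nonnegative for $\beta<b_i(q)$, where $T_i(\beta)\ge q$, and nonpositive afterwards. So $b_i(q)$ is a best response.
\end{proof}

\begin{lemma}\label{lem:lower}
Lowering a plan pointwise lowers its required reward pointwise. If costs are convex, multiplying a plan by $\lambda\in(0,1]$ multiplies its required reward by at most $\lambda$.
\end{lemma}

\begin{proof}
Lowering $b_i$ lowers $T_i$, and $m_i$ is nondecreasing in the quantile. The plan $\lambda b_i$ requires $\lambda\int_0^{b_i(q)}m_i(\lambda\beta,T_i(\beta))\,d\beta$, which is at most $\lambda x_i(q)$ for convex costs.
\end{proof}

\begin{corollary}\label{cor:exist}
Some feasible profile attains $\OPT$.
\end{corollary}

\begin{proof}
Take feasible profiles whose objectives tend to $\OPT$. The plans are monotone and bounded by $\bar Q$. By Helly's theorem, along a subsequence they and their tails converge almost everywhere, and the objectives converge to that of the limit. The function $m_i$ is lower semicontinuous in $q$, so Fatou's lemma carries \eqref{eq:border} to the limit.
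\end{proof}

\paragraph{Loads.}
The product in \eqref{eq:border} ties the agents together. We now remove it.

\begin{definition}
For $h\in[0,1]$, the \emph{load} of a function $x\ge0$ and the \emph{capacity} are
\[\Phi(x;h)=\int_0^1\Big(x(q)-\frac h{1-q}\Big)^+dq,\qquad C(h)=1-h+h\ln h,\]
with $0\ln0=0$.
\end{definition}

\begin{theorem}\label{thm:sep}
A profile is feasible if and only if $\sum_i\Phi(x_i;h)\le C(h)$ for all $h\in[0,1]$.
\end{theorem}

\begin{proof}
For $s\in[0,1]^n$ write $Y=\prod_i(1-s_i)$. Suppose the profile is feasible. For $h=0$ the claim is \eqref{eq:border} with all $s_i=1$. For $h>0$, the function $(1-q)x_i(q)$ is nonincreasing, so the integrand of $\Phi(x_i;h)$ is positive exactly up to some $s_i<1$. Hence
\[\sum_i\Phi(x_i;h)=\sum_i\int_0^{s_i}x_i+h\ln Y\le1-Y+h\ln Y\le C(h),\]
since $h\ln Y-Y$ is largest at $Y=h$. Conversely, for every $s$ we have
\begin{equation}\label{eq:conv}
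\sum_i\int_0^{s_i}x_i\le\sum_i\Phi(x_i;Y)-Y\ln Y ,
\end{equation}
and the load inequality at $h=Y$ bounds the right side by $1-Y$.
\end{proof}

A small overload can be paid for with a slightly larger budget.

\begin{lemma}\label{lem:slack}
Let $\eps\le1/2$ and $\kappa\ge3$. If every $x_i\le1+\eps^2$, and $\sum_i\Phi(x_i;h)\le C(h)+\kappa\eps^2$ for all $h$, then the profile is $(1+\kappa\eps)$-feasible.
\end{lemma}

\begin{proof}
If $1-Y\ge\eps$, then \eqref{eq:conv} gives $\sum_i\int_0^{s_i}x_i\le1-Y+\kappa\eps^2\le(1+\kappa\eps)(1-Y)$. Otherwise $\sum_is_i\le-\ln Y\le(1-Y)/(1-\eps)$, and we use $(1+\eps^2)/(1-\eps)\le1+3\eps$.
\end{proof}

\section{Optimal contests for linear costs}

In this section costs are linear. The formula for the required reward is then the usual payment identity:
\begin{equation}\label{eq:pay}
x_i(q)=\mu_i([q,1]),\qquad b_i(q)=\int_{[q,1]}v_i\,d\mu_i .
\end{equation}
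Every feasible plan has this form. Conversely, every finite measure $\mu_i$ defines by \eqref{eq:pay} a plan whose required reward is at most $\mu_i([q,1])$.

\begin{definition}
A \emph{ranking rule} orders the agents as a function of their quantiles. Let $w_i(q)$ be the expected weight $\gamma_j$ of the position $j$ that it gives agent $i$ when $q_i=q$. The \emph{virtual value} $\bar\psi_i^w$ is the left derivative of the least concave majorant of
\[J_i^w(s)=v_i(s)\int_0^sw_i(q)\,dq .\]
\end{definition}

\begin{theorem}\label{thm:vv}
For linear costs,
\[\OPT=\max_w\E\big[\max\{0,\bar\psi_1^w(q_1),\dots,\bar\psi_n^w(q_n)\}\big].\]
For a maximizing ranking rule $w$, it is optimal to reward the highest positive virtual value. This outcome is a BNE of a deterministic contest that maps each submission to an agent-specific score and gives the whole reward to the highest positive score, with ties broken by index.
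\end{theorem}

\begin{proof}
The weights $\gamma_j$ are nonincreasing. So for every profile and every ranking rule,
\[\Obj\ge\sum_i\int_0^1w_ib_i\,dq=\sum_i\int J_i^w\,d\mu_i ,\]
with equality when the rule sorts by quality. By Corollary~\ref{cor:exist}, $\OPT$ is the maximum of the right side over feasible profiles and ranking rules. Maximizing first over profiles, by Theorem~\ref{thm:iron}, proves the first two claims.

It remains to make the virtual value a function of the submission. Virtual values are positive only up to the least maximizer of $J_i^w$, and there $v_i>0$. By \eqref{eq:pay}, two quantiles with the same submission therefore have the same probability of winning. By monotonicity they win against the same opponents' quantiles, up to a null set. Giving all such quantiles the virtual value of one representative changes the outcome only on a null set. Do this for each agent in turn, and give score $0$ to all other submissions. The interim rewards are the required ones, so the plans form a BNE as in Lemma~\ref{lem:plans}.
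\end{proof}

Take i.i.d.\ skills with distribution $F$ and density $f$, the best-submission objective, and the rule that ranks by skill. Then $w_i(q)=(1-q)^{n-1}$, and the derivative of $J_i^w$ at skill $v$ is $vF(v)^{n-1}-(1-F(v)^n)/(nf(v))$. This is the virtual value of~\cite{CHS}. Their contest corresponds to one choice of $w$, and that choice need not be the best.

\paragraph{Uniform skills.}
Let $n\ge2$ skills be uniform on $[0,1]$. The best symmetric contest has expected best submission $n/(2(n+1))$~\cite{CHS}. We show that $\OPT$ is strictly larger.

Put $r=(n+1)^{-1/n}$. Choose a smooth $g\not\equiv0$, supported inside $(r,1)$, with $\int t^ng'(t)\,dt=0$. Scale it down until $y_1(t)=te^{g(t)}$ and $y_2(t)=te^{-g(t)}$ are strictly increasing, and let $y_i(t)=t$ for $i>2$. Give agent $i$ the score $t\in[r,1]$ when her skill is $y_i(t)$, exclude skills below $r$, and reward the highest score.

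Since $\prod_iy_i(t)=t^n$, agent $i$ wins with a score of at most $t$ with probability $z_i(t)=\int_r^ts^n\,d\ln y_i(s)$. By the payment identity she submits $t^n-z_i(t)$ at score $t$. Also $\sum_iz_i(t)=t^n-r^n$, and $z_i(1)=1/(n+1)$ for all $i$. The expected quality of the \emph{winning} submission is thus
\[\sum_i\int_r^1(t^n-z_i)\,dz_i=\frac{1-r^{2n}}2-\frac12\sum_iz_i(1)^2=\frac n{2(n+1)} .\]
But $z_1(t)\ne z_2(t)$ for some $t$. Near that score, with positive probability, one of agents $1$ and $2$ wins while the other submits strictly more. So the \emph{best} submission has a strictly larger expectation.

\paragraph{An index rule.}
When each agent either can or cannot do the task, the optimum has a closed form.

\begin{theorem}\label{thm:index}
Let agent $i$ have skill $v_i$ with probability $p_i$ and skill $0$ otherwise. Number the agents in nonincreasing order of $\theta_i=v_i/(2-p_i)$. For the best-submission objective,
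\[\OPT=\sum_iv_ip_i\prod_{j<i}(1-p_j)^2 .\]
It is optimal to reward the first agent $i$ whose quality is at least $v_i\prod_{j<i}(1-p_j)$.
\end{theorem}

\begin{proof}
In this contest it is a BNE for the skilled agents to meet their thresholds exactly, and the winning submission then has the stated expectation.

For the upper bound, take a feasible profile and let $w$ sort by quality. Both $x$ and $w$ are interim rules for dividing a unit budget. Since $b_i\le v_ix_i$ on $(0,p_i]$ and $b_i=0$ elsewhere,
\[\Obj\le\sum_iv_i\int_0^{p_i}x_iw_i\le\tfrac12\big(G(x)+G(w)\big),\qquad\text{where }G(u)=\sum_iv_i\int_0^{p_i}u_i^2 .\]
So it suffices to bound $G$ over all such interim rules. Approximate a rule by its averages over the cells of finite partitions of the intervals $(0,p_i]$. By Theorem~\ref{thm:border} and the convexity of $G$, we need only consider priority lists of cells.

Go down the list, and let $y_i\ge1-p_i$ be the probability that $q_i$ lies in no cell seen so far. A cell that lowers $y_i$ to $y_i'$ adds $v_i(y_i-y_i')\prod_{j\ne i}y_j^2$ to $G$. The last factor is nonincreasing along the list, and $v_i(1-y)\le\theta_i(1-y^2)$ for $y\in[1-p_i,1]$. Summation by parts therefore bounds agent $i$'s contribution by $\theta_id_i$, where $d_i$ is the total decrease of $\prod_jy_j^2$ at her cells. For every $k$ we have $\sum_{i\le k}d_i\le1-\prod_{i\le k}(1-p_i)^2$. Summing by parts again,
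\[G\le\sum_i\theta_i\big(1-(1-p_i)^2\big)\prod_{j<i}(1-p_j)^2 ,\]
which is the stated value.
\end{proof}

\section{An approximation scheme}

We return to general costs. The input consists of the weights $\gamma_j$, the bound $\bar Q$, a positive lower bound $\underline Q$ on $\OPT$, and a polynomial-time procedure that returns $\int_a^bm_i(\beta,q)\,d\beta$, as a rational number or $\infty$, for rational $a,b,q$. For linear costs with finite supports all of this comes from the distributions: take $\bar Q$ to be twice the largest skill, and $\underline Q=\max_{i,v}v\,\Prob[v_i\ge v]$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, for any $\eps>0$, runs in time $2^{\poly(1/\eps)}$ times a polynomial in the input size, and returns a contest with budget $1+\eps$ together with an exact BNE in which $\Obj\ge(1-\eps)\OPT$. If costs are convex, the budget is $1$. The contest offers each agent polynomially many quality grades and is a lottery over priority lists of (agent, grade) pairs.
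\end{theorem}

The rest of the section is the proof. We assume that $1/\eps$ is an integer and at least $10$. It suffices to obtain errors $O(\eps)$, where all implied constants are absolute. To \emph{guess} a quantity means to try all its possible values. We guess $V=2^j\underline Q$ with $V\le\OPT\le2V$, noting that $\OPT\le n\bar Q$.

\paragraph{Discretization.}
Let $Q_0=0$ and $Q_\ell=(\eps V/n)(1+\eps)^{\ell-1}$ for \emph{levels} $\ell=1,\dots,L$, where $L$ is least with $Q_L\ge\max\{\bar Q,V/\eps\}$. Put $\Delta_\ell=Q_\ell-Q_{\ell-1}$. Let $\mathcal T$ consist of $0$ and the numbers $(1-\eps)^j$, $j\ge0$, that are at least $\eps V/(nQ_L)$. Both $L$ and $|\mathcal T|$ are polynomial in $1/\eps$ and the input size.

A \emph{grid plan} is a sequence $T_1\ge\dots\ge T_L$ in $\mathcal T$. It submits at least $Q_\ell$ exactly when $q\le T_\ell$, and it uses only the qualities $Q_0,\dots,Q_L$. For a profile of grid plans, let $N_\ell$ count the agents who reach $Q_\ell$, and call $\E[N_\ell]=\sum_iT_{i\ell}$ the \emph{mass} of level $\ell$. By \eqref{eq:obj}, $\Obj=\sum_\ell\Delta_\ell\E[\Gamma(N_\ell)]$.

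\begin{lemma}\label{lem:grid}
Some feasible profile of grid plans has objective at least $\OPT-O(\eps V)$.
\end{lemma}

\begin{proof}
Round each submission in an optimal profile down to the nearest $Q_\ell$. This loses at most a factor $1+\eps$ and an additive $\eps V$. Then round each $T_{i\ell}$ down into $\mathcal T$, which leaves at least $(1-\eps)T_{i\ell}-\eps V/(nQ_L)$. Multiplying all the probabilities by $1-\eps$ retains a $1-\eps$ fraction of $\E[\Gamma(N_\ell)]$, because $\Gamma(k)\ge(k/N)\Gamma(N)$ for $k\le N$. The additive term costs at most $\eps V/Q_L$ per level, and $\sum_\ell\Delta_\ell=Q_L$. Both steps lower the plans, so Lemma~\ref{lem:lower} preserves feasibility.
\end{proof}

Fix such a profile. We call it the \emph{reference} and mark its quantities with a star.

\paragraph{Plans as paths.}
For $t>0$, let $k_{i\ell}(t)$ be $\int_{Q_{\ell-1}}^{Q_\ell}m_i(\beta,t)\,d\beta$ rounded up to a multiple of $\eps^2/(nL)$. Let $k_{i\ell}(0)=0$. For a grid plan of agent $i$, put $\hat x(q)=\sum_{\ell:T_\ell\ge q}k_{i\ell}(T_\ell)$. Its required reward $x$ satisfies $x\le\hat x\le x+\eps^2/n$. By Theorem~\ref{thm:sep},
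\begin{equation}\label{eq:ref}
\hat x_i^*\le1+\eps^2,\qquad\sum_i\Phi(\hat x_i^*;h)\le C(h)+\eps^2\quad\text{for all }h .
\end{equation}

Build a graph for agent $i$ with nodes $(\ell,t,y)$, where $0\le\ell\le L+1$, $t\in\mathcal T$, and $y\in[0,1+\eps^2]$ is a multiple of $\eps^2/(nL)$. There is an edge from $(\ell-1,t,y)$ to $(\ell,t',y+k_{i\ell}(t'))$ for each $t'\le t$, with $t'=0$ required when $\ell=L+1$. The graph has polynomial size. Its paths from $(0,1,0)$ to layer $L+1$ are exactly the grid plans with $\hat x\le1+\eps^2$. A path that uses the edge above has $\hat x=y$ on $(t',t]$. Hence each $T_\ell$ and each load $\Phi(\hat x;h)$ is a sum of edge weights along the path.

\paragraph{Three kinds of levels.}
Put $Z=\eps^{-4}$ and $\delta=\eps^6$. Let $\ell_1$ be the first level with $Q_{\ell_1}\ge V/\eps$, so that $Q_{\ell_1}\le2V/\eps$. The reference has objective at most $2V$, so $\Prob[N^*_{\ell_1}\ge1]\le2\eps$. Its mass at level $\ell_1$ is therefore at most $-\ln(1-2\eps)\le3\eps$. Guess the first level $\ell_0\le\ell_1$ whose reference mass is below $Z$.
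\begin{itemize}
\item Levels $\ell<\ell_0$ are \emph{crowded}. Here $N_\ell$ is concentrated around its mean.
\item Levels $\ell>\ell_1$ are \emph{high}. Here the objective is nearly linear.
\item The \emph{window} $W$ consists of the levels $\ell_0\le\ell\le\ell_1$ with $Q_\ell\ge\eps V/Z$. It contains $\ell_1$ and has $O(\eps^{-2})$ levels.
\end{itemize}
All remaining levels have reference mass below $Z$ and quality below $\eps V/Z$. Together they contribute at most $\eps V$ to the reference, and we ignore them.

\paragraph{Small and large plans.}
A path is \emph{small} if $\min\{t,y\}\le\delta$ at all its nodes, and $t\le\delta$ at its nodes in the window. Otherwise it is \emph{large}. A small path has $\hat x(q)\le\delta$ for $q>\delta$, so each of its loads is at most $3\delta$. A large path has $\int\hat x>\delta^2$, or has $T_\ell>\delta$ at the lowest level of the window. By \eqref{eq:ref} at $h=0$, the number $B$ of large reference plans is at most $2/\delta^2+Z/\delta$. Guess $B$, and put $\sigma=\delta/(B+1)$.

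We cannot afford to guess which agents have large plans. Instead we guess a coloring $\chi:[n]\to[B]$ that gives these agents distinct colors. A family of $2^{O(B)}\log n$ colorings that contains one can be constructed in time $2^{O(B)}\poly(n)$~\cite{AYZ,NSS}. If $B=0$, there are no colors and everything below concerning them is omitted.

For each color $c$ we guess a \emph{template} for the large reference plan of that color. It has two parts. The first is a multiple $\tau_{c\ell}$ of $\sigma$ within $\sigma$ of $T^*_\ell$, for each $\ell\in W$. The second is the nonincreasing step function $u_c$ whose value on each interval $((j-1)\sigma,j\sigma]$ is the supremum of $\hat x^*$ there, rounded up to a multiple of $\sigma$. Thus $\hat x^*\le u_c\le2$ and $\int(u_c-\hat x^*)\le3\sigma$.

A path \emph{fits} color $c$ if $y\le u_c(t)$ at all its nodes with $t>0$, and $|t-\tau_{c\ell}|\le\sigma$ at its nodes in the window. A path that fits has $\hat x\le u_c$, and the large reference plan of color $c$ fits.

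Finally, for each $\ell\in W$, guess a multiple $g_\ell\le Z$ of $\delta$ within $\delta$ of the total mass that the small reference plans put on level $\ell$. The total number of guesses is $2^{\poly(1/\eps)}$ times a polynomial.

\paragraph{The linear program.}
Being small and fitting a color are conditions on individual nodes, so each defines a subgraph. Agent $i$ sends an \emph{ordinary} flow of value $1-\zeta_i$ along small paths, and a \emph{leading} flow of value $\zeta_i\in[0,1]$ along paths that fit $\chi(i)$. For a quantity $f$ that is additive along paths, let $\langle f\rangle$ be its total over all ordinary flows. Let $z_\ell$ be the total of $T_\ell$ over all flows of both kinds. With $H=\{0,\eps^3,2\eps^3,\dots,1-\eps^3\}$, solve
\begin{align*}
\text{maximize}\quad&\sum_{\ell<\ell_0}\Delta_\ell\Gamma(z_\ell)+\sum_{\ell>\ell_1}\Delta_\ell z_\ell\\
\text{subject to}\quad&\textstyle\sum_{i:\chi(i)=c}\zeta_i=1&&\text{for each color }c,\\
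&\textstyle\langle\Phi(\hat x;h)\rangle+\sum_c\Phi(u_c;h)\le C(h)+2\eps^2&&\text{for }h\in H,\\
&|\langle T_\ell\rangle-g_\ell|\le\delta&&\text{for }\ell\in W,\\
&z_\ell\ge Z&&\text{for }\ell<\ell_0 .
\end{align*}
Since $\Gamma$ is concave and piecewise linear, this is a linear program of polynomial size.

For the correct guesses the reference is a solution. Indeed, by \eqref{eq:ref} it meets the load constraints with slack at least $\eps^2-3\delta$. The loads and capacities involve logarithms. We compute them so that the total error in each constraint is at most $\delta$, which this slack and the estimates below absorb. By Jensen's inequality and $\Gamma(z)\le z$, the value of the program is at least the reference's contribution from the crowded and high levels.

\paragraph{Rounding.}
There may be many crowded levels, so we need a rounding whose error in a coordinate depends only on the position of that coordinate.

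\begin{lemma}\label{lem:round}
Suppose each of finitely many groups has a distribution over finitely many vectors in $\mathbb Q^d$, and each vector has a profit. Suppose that within any group the $j$th coordinates differ by at most $r_j$. In polynomial time one can select one vector from the support of each group so that the total profit is at least its expectation, and the $j$th coordinate of the sum is within $jr_j$ of its expectation for every $j$.
\end{lemma}

\begin{proof}
For $j=d,d-1,\dots,1$, maximize the expected profit over distributions supported within the current supports, keeping the first $j$ coordinates of the expected sum fixed. Move to a basic optimal solution. There is one equation per group and $j$ further equations, so at most $j$ groups remain random. Coordinate $j$ is exact at this point, and only these groups change afterwards. At the end, select the most profitable vector in any group that is still random.
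\end{proof}

Decompose the flows into polynomially many paths. Give each path a vector as follows. The first $D=|H|+|W|=O(\eps^{-3})$ coordinates of an ordinary path are its loads at $h\in H$ and its values $T_\ell$ for $\ell\in W$. They lie in $[0,3\delta]$. For a leading path these coordinates are $0$. For both kinds, coordinate $D+j$ is $T_{\ell_0-j}$, for $1\le j<\ell_0$, and the profit is $\sum_{\ell>\ell_1}\Delta_\ell T_\ell$.

Let $a_i^0$ and $a_i^1$ be the mean vectors of agent $i$'s ordinary and leading flows, each normalized to value one, or $0$ if the flow is empty. The total vector of the solution is
\[\sum_ia_i^0+\sum_c\sum_{i:\chi(i)=c}\zeta_i(a_i^1-a_i^0),\]
and the same formula holds for profits. Apply Lemma~\ref{lem:round} with the colors as groups, where color $c$ takes the vector $a_i^1-a_i^0$ with probability $\zeta_i$. This selects one \emph{leader} of each color. Leaders have $\zeta_i>0$, and all other agents have $\zeta_i<1$. Apply the lemma again with the agents as groups. A leader uses her normalized leading flow, and every other agent uses her normalized ordinary flow.

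We obtain one grid plan per agent. Compared with the solution of the program:
\begin{enumerate}
\item[(i)] the ordinary loads at $h\in H$ and the ordinary masses in the window change by $O(D\delta)$;
\item[(ii)] the mass of crowded level $\ell_0-j$ changes by at most $e_j=3(D+j)$;
\item[(iii)] the total profit does not decrease.
\end{enumerate}

\begin{lemma}\label{lem:analysis}
There is an absolute constant $\kappa$ such that, for the correct guesses, the rounded profile is $(1+\kappa\eps)$-feasible and has objective at least $(1-O(\eps))\OPT$.
\end{lemma}

\begin{proof}
\emph{Feasibility.} Every agent has $x_i\le\hat x_i\le1+\eps^2$, and the leader of color $c$ has $\hat x_i\le u_c$. By (i), $\sum_i\Phi(x_i;h)\le C(h)+O(\eps^2)$ for $h\in H$. Loads are nonincreasing in $h$. The capacity is convex, so over an interval of length $\eps^3$ it falls by at most $C(0)-C(\eps^3)=\eps^3(1+3\ln(1/\eps))\le\eps^2$. The bound therefore holds for all $h$, and Lemma~\ref{lem:slack} applies.

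\emph{The window.} Fix $\ell\in W$. Pair each leader with the large reference plan of her color. Their probabilities of reaching level $\ell$ differ by at most $2\sigma$ per pair, and so by at most $2\delta$ in total. In both profiles the other agents have probabilities at most $\delta$. By (i) their total masses are within $O(D\delta)$ of each other, and both are $O(Z)$.

A Bernoulli variable and a Poisson variable with the same mean $t$ can be coupled with expected distance $2(e^{-t}-1+t)\le t^2$. Two Poisson variables can be coupled with expected distance equal to the difference of their means. Hence $N_\ell$ and $N_\ell^*$ can be coupled with expected distance $O((Z+D)\delta)=O(\eps^2)$. Since $\Gamma$ is $1$-Lipschitz and $\sum_{\ell\in W}\Delta_\ell\le2V/\eps$, the window contributes at most $O(\eps V)$ less than it does in the reference.

\emph{High levels.} By the same comparison, level $\ell_1$ has mass at most $3\eps+O(\eps^2)$. So every high level has mass $z=O(\eps)$, and there $\E[\Gamma(N_\ell)]\ge1-e^{-z}\ge(1-O(\eps))z$. By (iii), the high levels contribute at least $1-O(\eps)$ times their term in the program.

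\emph{Crowded levels.} Let $\ell=\ell_0-j$, and let $z=z_\ell\ge Z$ be its mass in the program. Concavity and monotonicity give
\[\Gamma(N_\ell)\ge\Gamma(z)-\frac{\Gamma(z)}z(z-N_\ell)^+ .\]
The variance of $N_\ell$ is at most its mean, so (ii) gives $\E[(z-N_\ell)^+]\le e_j+\sqrt{z+e_j}\le2e_j+\sqrt z$. Therefore
\[\E[\Gamma(N_\ell)]\ge(1-\eps^2)\Gamma(z)-2e_j\Gamma(z)/z .\]
For $j\le\eps^{-3}$ the last term is $O(\eps)\Gamma(z)$. For larger $j$ it is at most $2e_j=O(j)$, while $\Delta_\ell\le(1+\eps)^{-j}\cdot2V/\eps$. These levels lose in total
\[O(V/\eps)\sum_{j>\eps^{-3}}j(1+\eps)^{-j}=O(\eps V).\]

Adding the three parts, the objective is at least $1-O(\eps)$ times that of the reference, less $O(\eps V)$. Lemma~\ref{lem:grid} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every guess whose program has a solution, round it. Compute the exact required rewards of the resulting profile, and test $(1+\kappa\eps)$-feasibility by Theorem~\ref{thm:border}. Among the profiles that pass, keep the one with the largest objective. Objectives can be computed exactly, since each $N_\ell$ is a sum of independent Bernoulli variables. By Lemma~\ref{lem:analysis} the objective is at least $(1-O(\eps))\OPT$.

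If costs are convex, divide all qualities by $1+\kappa\eps$. By Lemma~\ref{lem:lower} the profile becomes feasible, and the objective falls by the same factor. In either case each plan takes at most $L+1$ values. Theorem~\ref{thm:border} yields a lottery over priority lists with exactly the required interim rewards, and by the proof of Lemma~\ref{lem:plans} the plans are a BNE of it. Rescaling $\eps$ by a constant gives the statement.
\end{proof}

\section{Hardness of optimal contests}

Theorem~\ref{thm:index} solves the case of one positive skill per agent. With two, the problem is already hard. The proof is in Appendix~\ref{app}.

\begin{theorem}\label{thm:hard}
There is a constant $c$ for which it is NP-hard to approximate $\OPT$ within a factor $1-n^{-c}$. This holds for the best-submission objective and linear costs, with each skill supported on $0$ and two integers in $\{1,\dots,n+1\}$.
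\end{theorem}

So there is no fully polynomial approximation scheme unless $\mathrm P=\mathrm{NP}$. A scheme running in time $2^{(1/\eps)^{o(1)}}$ times a polynomial, used with $\eps=n^{-c}$, would refute the exponential time hypothesis. Under that hypothesis, Theorem~\ref{thm:main} is optimal up to the degrees of its polynomials.

We leave open whether the problem is hard for i.i.d.\ skills, and whether the extra budget is necessary for nonconvex costs.

\appendix
\section{Proof of Theorem~\ref{thm:hard}}\label{app}

We reduce from exact cover by $3$-sets~\cite{GJ}. We are given $3u$ elements and a family $\mathcal S$ of triples whose union contains them all. The question is whether $u$ of the triples partition the elements.

\paragraph{An orientation problem.}
Form a graph with a node for each element, a node for each triple, and a hub. Join each triple to its three elements by edges of weight $r_e=1$, and to the hub by an edge of weight $r_e=3$. There are $n=4|\mathcal S|$ edges. Number the nodes $1,\dots,K$, where $K\le n+1$.

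An \emph{orientation} $a$ assigns each edge $e$ to an endpoint $a_e$. Let $\lambda_j$ be the weight assigned to node $j$. Set the target $\lambda_j^*$ to $1$ for an element, $3$ for a triple, and $3(|\mathcal S|-u)$ for the hub. A triple meets its target by taking either its heavy edge alone or its three light edges alone. It follows that an orientation meeting all targets exists exactly when an exact cover does: the cover consists of the triples that take their heavy edges.

Put $A_j=\sum_{k\ge j}\lambda_k/k$ and $A_j^*=\sum_{k\ge j}\lambda_k^*/k$. If some target is missed, the largest such node $j$ has $|A_j-A_j^*|\ge1/K$. So $\sum_j(A_j-A_j^*)^2$ is either $0$ or at least $1/K^2$.

\paragraph{The agents.}
Let $\delta=n^{-c_0}$ for a large constant $c_0$. Write $\mathcal E$ for any quantity of absolute value at most $\delta^3n^{O(1)}$, where the exponent does not depend on $c_0$. There is one agent for each edge $e$. If its endpoints are $a_e^-<a_e^+$, her skill lies in $\{0,a_e^-,a_e^+\}$. For each endpoint $k$, her skill is at least $k$ with probability
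\[p_e(k)=\frac{\delta r_e+\delta^2\eta_e(k)}k,\qquad\text{where }\eta_e(k)=\frac{r_e}k\sum_{j\le k}A_j^*-\frac{r_e^2}{2k}.\]
For large $c_0$ we have $0<p_e(a_e^+)<p_e(a_e^-)$, and $P=\sum_ep_e(a_e^-)\le4n\delta<1$.

For an orientation $a$, let $S(a)$ be the expected best submission if each agent $e$ submits $a_e$ when her skill is at least $a_e$, and $0$ otherwise. This profile need not be feasible. Inclusion--exclusion gives
\begin{align*}
S(a)&=\sum_{j=1}^K\Big(1-\prod_{e:a_e\ge j}(1-p_e(a_e))\Big)\\
&=\sum_ea_ep_e(a_e)-\delta^2\sum_{e<f}\frac{r_er_f}{a_ea_f}\min\{a_e,a_f\}+\mathcal E .
\end{align*}
The sum over pairs equals $\frac12\sum_jA_j^2-\sum_er_e^2/(2a_e)$. Also $\sum_e\eta_e(a_e)=\sum_jA_jA_j^*-\sum_er_e^2/(2a_e)$. Therefore
\begin{equation}\label{eq:S}
S(a)=\delta\sum_er_e+\frac{\delta^2}2\sum_j(A_j^*)^2-\frac{\delta^2}2\sum_j(A_j-A_j^*)^2+\mathcal E .
\end{equation}

Let $\rho_e=a_e^+p_e(a_e^+)$, $M=S(a^+)$ and $\Lambda=\sum_e\rho_e-M$. Then $0\le\Lambda\le KP^2$, and $\Lambda$ is computable in polynomial time. We claim that feasibility costs the same amount whichever orientation is used:
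\begin{equation}\label{eq:claim}
\OPT=\max_aS(a)-\Lambda+\mathcal E .
\end{equation}

\paragraph{Upper bound.}
Describe a profile by its measures $\mu_e$ as in \eqref{eq:pay}, and put
\[U=\sum_ea_e^+\int_0^{p_e(a_e^+)}x_e(q)\,dq .\]
This is the expected sum of reward times skill over the agents who have their higher skill. For a feasible profile it is at most the expected largest such skill, so $U\le M$.

Consider $G=\Obj-(1-P)U$ on all profiles of measures of total mass at most $1$, feasible or not. It is convex in each $\mu_e$. So it is at most its supremum over profiles of unit point masses $s_e\in[0,1]$, where $s_e=0$ stands for the zero measure. In such a profile agent $e$ submits $v_e(s_e)$ if $q_e\le s_e$, and $0$ otherwise. Fix the other agents and vary $s_e$.
\begin{itemize}
\item On $[0,p_e(a_e^+)]$, the slope of $\Obj$ is at least $(1-P)a_e^+$, because all others submit $0$ with probability at least $1-P$. The slope of $U$ is $a_e^+$. So $G$ is nondecreasing.
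\item On $(p_e(a_e^+),p_e(a_e^-)]$, the term $U$ is constant and $\Obj$ is nondecreasing.
\item For $s_e>p_e(a_e^-)$ the agent always submits $0$, so $G$ is at most its value at $s_e=0$.
\end{itemize}
The supremum is thus attained with $s_e=p_e(a_e)$ for some orientation $a$, and there $G=S(a)-(1-P)\sum_e\rho_e$. Every feasible profile therefore has
\[\Obj=G+(1-P)U\le\max_aS(a)-(1-P)\Lambda=\max_aS(a)-\Lambda+\mathcal E .\]

\paragraph{Lower bound.}
Fix an orientation $a$, and order the agents by nonincreasing $a_e^+$. Let $y_e\ge1-P$ be the probability that no earlier agent has her higher skill. Then $M=\sum_e\rho_ey_e$. Give agent $e$ interim reward $y_e$ at skill $a_e^+$. At skill $a_e^-$ give her $1-P$ if $a_e=a_e^-$, and $0$ otherwise. Give her nothing at skill $0$.

These rewards are monotone, and they are achievable. Reward the first agent who has her higher skill. If there is none and exactly one agent has positive skill, reward her. Then withhold any excess.

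By \eqref{eq:pay}, agent $e$ submits $0$ when her skill is below $a_e$, and otherwise submits a quality within $KP$ of $a_e$. The expected sum of the submissions is
\[\sum_e\rho_ey_e+(1-P)\sum_e\big(a_ep_e(a_e)-\rho_e\big)=\sum_ea_ep_e(a_e)-\Lambda+\mathcal E ,\]
because $|a_ep_e(a_e)-\rho_e|\le\delta^2n^{O(1)}$.

Now compare the sum minus the maximum of the submissions with the same difference in the profile that defines $S(a)$. Both vanish unless two agents have positive skill, which has probability at most $P^2$. They never differ by more than $2nKP$. So their expectations differ by $\mathcal E$, and our feasible profile has objective $S(a)-\Lambda+\mathcal E$. This proves \eqref{eq:claim}.

\paragraph{The gap.}
Let $\Theta=\delta\sum_er_e+\frac{\delta^2}2\sum_j(A_j^*)^2-\Lambda$. By \eqref{eq:S} and \eqref{eq:claim}, $\OPT=\Theta+\mathcal E$ if an exact cover exists, and $\OPT\le\Theta-\delta^2/(2K^2)+\mathcal E$ if none does. Choose $c_0$ so that the error terms are below $\delta^2/(8K^2)$. Since $\OPT\le KP\le1$, the two cases differ by a factor $1-n^{-c}$ for some constant $c$. All the probabilities, and $\Theta$, are rationals of polynomial length, so the reduction runs in polynomial time. \qed

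\end{document}
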